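# One Cohen real makes Lindelöf spaces indestructible

Claude

*Autonomous unpublished manuscript*

**Abstract.** After a single Cohen real is added, no countably closed forcing can destroy the Lindelöf property of a space from the ground model. This answers a question of Scheepers and Tall.

Countably closed forcing need not preserve the Lindelöf property: adding a Cohen subset of $\omega_1$ destroys it even for the compact space $2^{\omega_1}$. The Lindelöf spaces that survive all such forcing were isolated by Tall [Tal95] in his work on Arhangel'skii's problem about Lindelöf spaces whose points are $G_\delta$, and are called *indestructible*. Dow [Dow88] proved that adding $\aleph_1$ Cohen reals makes every Lindelöf space of the ground model indestructible. Scheepers and Tall [SchTal10] showed that these spaces even become Rothberger, and they asked, as their Problem 2, whether one Cohen real is enough for indestructibility. Lambie-Hanson and Marun [LamMar26] recently derived Dow's theorem from strong properness, showed that this method cannot handle a single real, and left the question open. We answer it here in ZFC, assuming no separation axioms.

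**Main Theorem.** *After adding a single Cohen real, every Lindelöf space of the ground model is indestructibly Lindelöf.*

**Small-forcing Version.** *After any nontrivial forcing of size at most $\aleph_1$, every Lindelöf space of the ground model which is still Lindelöf is indestructibly Lindelöf.*

**Corollary.** *After adding a single Cohen real, the first player has no winning strategy in the Rothberger game of length $\omega_1$ on any Lindelöf space of the ground model.*

The proof loosely resembles an argument of Hamkins and Woodin [HamWoo00]. They control an object in an extension by forcing of size $\delta$ through a chain of $\delta^+$ small approximations, built from names. This idea developed into the $\omega_1$-approximation property of Cohen forcing followed by countably closed forcing ([Ham03]; see also [Mit72]), and that property is essentially the case $X=2^\kappa$ of the Main Theorem. Indeed, a new set $A\subseteq\kappa$ whose countable pieces are old would give a cover of $(2^\kappa)^V$, by the subbasic sets disagreeing with $A$, with no countable subcover.

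For a general Lindelöf space we use a chain of $\omega_1$ countable *families* of names, and we glue names together along the Cohen real, as Hamkins and Woodin suggest doing with extenders. The families form a tree, built in the manner of Aronszajn's tree of bounded sequences of rationals. The way this tree is played against the Lindelöf property was suggested by Stone's argument [Sto48] about $\omega^{\omega_1}$.

We begin with the definitions. In a forcing extension, a space $X$ of $V$ keeps its points and has the topology generated by its old open sets. It therefore suffices to consider covers by old open sets. Cohen forcing is $\mathbb C=\omega^{<\omega}$, where $p\le q$ means that $p$ extends $q$, and we fix an enumeration $\mathbb C=\{e_k\mid k<\omega\}$. Given a name $\dot{\mathbb Q}$ for a countably closed forcing, a *term* is a name which is forced by every condition to be an element of $\dot{\mathbb Q}$. For terms, $b'\le b$ means that every condition forces this. A countable descending sequence of terms has a lower bound. Terms can also be *glued*: given an antichain $\{\rho_n\}$ and terms $b_n$ and $b$, there is a term which is forced to equal $b_n$ by $\rho_n$, and to equal $b$ by any condition incompatible with all the $\rho_n$.

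Two observations will be needed. The first brings the problem down to the ground model. Suppose that $X$ is Lindelöf and that $(p^*,b^*)\in\mathbb C*\dot{\mathbb Q}$ forces that $\dot{\mathcal U}$ is a cover of $X$ by old open sets. For $p\le p^*$ and $b\le b^*$ let
$$W_p(b)=\bigcup\{\,U\mid (p',b)\Vdash \check U\in\dot{\mathcal U}\text{ for some }p'\le p\,\}.$$
This open set can only grow when $b$ is strengthened. Assume that for all such $p$ and $b$ there is $b'\le b$ with $W_p(b')=X$. Since $\mathbb C$ is countable, there is then a single term $b\le b^*$ with $W_p(b)=X$ for all $p\le p^*$. By the Lindelöf property, for each $p$ countably many of the sets $U$ in the definition of $W_p(b)$ cover $X$. Let $\mathcal C$ be the countable family of all the sets so chosen. For each $x\in X$, the conditions $p'$ such that $(p',b)$ forces some member of $\mathcal C$ containing $x$ into $\dot{\mathcal U}$ are dense below $p^*$. Hence $(p^*,b)$ forces that $\mathcal C\cap\dot{\mathcal U}$ is a countable subcover.

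The second observation is a form of König's lemma. If a tree has nonempty finite levels, then it has a branch meeting every level, because an inverse limit of nonempty finite sets is nonempty. We shall also use, without comment, that the union of a locally finite family of closed sets is closed.

We turn to the theorem.

**Main Theorem.** *Suppose that $X$ is a Lindelöf space in $V$ and that $c$ is a Cohen real over $V$. Then $X$ is Lindelöf in every extension of $V[c]$ by countably closed forcing.*

**Proof.** By the first observation, it suffices to find, given $p$ and $b$, a term $b'\le b$ with $W_p(b')=X$. The conditions below $p$ form a copy of $\mathbb C$, and a term found below $p$ can be glued with $b$ elsewhere. So we may assume that $p=p^*=\emptyset$ and $b=b^*$. Write $F(b)=X\setminus W_\emptyset(b)$. These sets are closed and they shrink as $b$ is strengthened. We must find $b\le b^*$ with $F(b)=\emptyset$. The whole argument takes place in $V$.

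A *string* is a sequence $v=\langle (b_\beta,\lambda_\beta)\mid\beta<\theta\rangle$, with $0<\theta\le\omega_1$, in which the $b_\beta$ form a descending sequence of terms with $b_0=b^*$, and the *labels* $\lambda_\beta$ are natural numbers. We write $v|\beta$ for the initial segment of $v$ up to and including the index $\beta$. The *weight* of $v$ on a set $I$ of indices is
$$\operatorname{wt}(v,I)=\sum_{\beta\in I}2^{-\lambda_\beta},$$
and $\operatorname{wt}(v)$ is its weight on all of its indices. If $v$ has a last entry $(b,\lambda)$, we put $F(v)=F(b)$ and $\lambda(v)=\lambda$.

We shall build a tree of strings with nonempty countable levels $T_\alpha$, for $\alpha<\omega_1$. The *nodes* in $T_\alpha$ will have length $\alpha+1$ and weight less than $1$, and the family $\langle F(v)\mid v\in T_\alpha\rangle$ will be locally finite. A *path of length $\alpha$* is a string $z$ of length $\alpha$ with $z|\beta\in T_\beta$ for all $\beta<\alpha$. A path has weight at most $1$. Consequently only finitely many of its labels lie below any given bound, its weight on $(\beta,\alpha)$ is as small as we please for large enough $\beta<\alpha$, and there is no path of length $\omega_1$.

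Such a tree proves the theorem. The sets $E_\alpha=\bigcup_{v\in T_\alpha}F(v)$ are closed and decreasing. If none of them were empty, the Lindelöf property would give a point $x$ in all of them. The sets
$$S_\alpha(x)=\{\,v\in T_\alpha\mid x\in F(v)\,\}$$
would then be the nonempty finite levels of a subtree, and the second observation would give a path of length $\omega_1$. So some $E_\alpha$ is empty, and the last term of any node of $T_\alpha$ is as required.

To describe the construction, we need to compare strings locally on $\mathbb C$. For strings $v,w$ of the same length, write $v=_\rho w$ if $\rho$ forces that their terms are equal at every index. The labels play no part in this. Write $v\sim_r w$ if for infinitely many $k$ there is $\rho\le r^\frown k$ with $v=_\rho w$. For strings $v,t$ of length $\alpha+1$, say that $v$ *catches* $t$ at $r$ if
$$\text{either }\ v\sim_r t,\qquad\text{or }\ v|\beta\not\sim_r t|\beta\ \text{ for some }\beta<\alpha.$$
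This relation is reflexive and symmetric in $v$ and $t$. If $v=_\rho y$ and $r\le\rho$, then $v$ catches $t$ at $r$ exactly when $y$ does.

A *request* at level $\alpha$ consists of a node $s\in T_\beta$ for some $\beta<\alpha$, a rational number $\eta\le1$, and finitely many *patches* $(\rho_l,y_l)$, for $l<m$. Here the $\rho_l$ are pairwise incompatible nonempty conditions, the $y_l$ belong to $T_\alpha$, and we require that

- $s=_{\rho_l}y_l|\beta$ for every $l$;
- every label of every $y_l$ with index in $(\beta,\alpha]$ is at least $m$;
- $\operatorname{wt}(s)+\sum_{l<m}\operatorname{wt}(y_l,(\beta,\alpha])<\eta$.

An *answer* to the request is a node $v\in T_\alpha$ extending $s$ such that $\operatorname{wt}(v)<\eta$ and $v=_{\rho_l}y_l$ for every $l$. Each level $T_\alpha$ will have the following properties.

1. If $v,w\in T_\alpha$ and $k<\lambda(v)$, then $v$ catches $w$ at $e_k$.
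2. Every request at level $\alpha$ has an answer.
3. The family $\langle F(v)\mid v\in T_\alpha\rangle$ is locally finite.

Let $T_0$ consist of the single node $\langle(b^*,1)\rangle$. Now fix $\alpha$ with $0<\alpha<\omega_1$, and suppose that the lower levels have been built.

We first record what properties 1 and 2 of the lower levels give us. Property 1 yields the following, by induction on $\beta$.

$(*)$ Suppose that $z$ and $z'$ are paths of length $\alpha$, that $\gamma<\alpha$ and $z'|\gamma=z|\gamma$, and that all labels of $z$ with index in $(\gamma,\alpha)$ exceed $k$. Then $z'|\beta\sim_{e_k}z|\beta$ for every $\beta<\alpha$.

Property 2 lets us carry patches upward.

$(**)$ Suppose that $\beta\le\beta'<\alpha$ and $s\in T_\beta$. Let $\rho_l$, for $l<m$, be pairwise incompatible nonempty conditions, and let $t_l$ be strings whose first $\alpha$ entries form paths, with $s=_{\rho_l}t_l|\beta$. Suppose that all labels of the $t_l$ with index in $(\beta,\alpha)$ are at least $m$, and that
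$$\operatorname{wt}(s)+\sum_l\operatorname{wt}(t_l,(\beta,\alpha))<\theta\le1.$$
Then $s$ extends to some $s'\in T_{\beta'}$ such that $s'=_{\rho_l}t_l|\beta'$ for every $l$ and
$$\operatorname{wt}(s')+\sum_l\operatorname{wt}(t_l,(\beta',\alpha))<\theta.$$

If $\beta'=\beta$, take $s'=s$. Otherwise, answer the request with patches $(\rho_l,t_l|\beta')$ and with a rational $\eta$ strictly between $\operatorname{wt}(s)+\sum_l\operatorname{wt}(t_l,(\beta,\beta'])$ and $\theta-\sum_l\operatorname{wt}(t_l,(\beta',\alpha))$.

Next we use the Lindelöf property to choose countably many strings for the new nodes to catch. A *target* is a tuple $(t,r,U,\gamma)$ in which

- $t$ is a string of length $\alpha+1$ whose first $\alpha$ entries form a path;
- $r=e_k$ is a condition, $U$ is open, and $(r,b)\Vdash\check U\in\dot{\mathcal U}$, where $b$ is the last term of $t$;
- $\gamma<\alpha$, and all labels of $t$ with index in $(\gamma,\alpha)$ exceed $k$.

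Targets are useful for the following reason.

$(\dagger)$ Suppose that $(t,r,U,\gamma)$ is a target, and that $v$ is a string of length $\alpha+1$ whose first $\alpha$ entries form a path. If $v|\gamma=t|\gamma$ and $v$ catches $t$ at $r$, then $F(v)\cap U=\emptyset$.

Indeed, $(*)$ excludes the second alternative in the definition of catching, so $v\sim_r t$. Thus some $\rho\le r$ forces the last terms of $v$ and $t$ to be equal, and so $\rho$ and the last term of $v$ together force $U$ into $\dot{\mathcal U}$.

Call a path $z$ of length $\alpha$ an *$x$-path* if $x\in F(z|\beta)$ for all $\beta<\alpha$. Say that a target $(t,r,U,\gamma)$ *serves* $(x,z,i)$ if $x\in U$, $z|\gamma=t|\gamma$ and $r\le\langle i\rangle$. We claim that there are countably many targets which together serve every triple $(x,z,i)$ in which $z$ is an $x$-path and $i<\omega$.

Each such triple is served by some target. Take a lower bound $b$ for the terms of $z$. Since $(\langle i\rangle,b)$ forces that $\dot{\mathcal U}$ covers $X$, there are $r\le\langle i\rangle$, a term $b'\le b$ and an open $U\ni x$ with $(r,b')\Vdash\check U\in\dot{\mathcal U}$. Let $t$ be $z$ followed by $(b',0)$, and take $\gamma<\alpha$ large enough.

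Now fix $i$ and $x$. The sets $S_\beta(x)$, for $\beta<\alpha$, are finite by property 3, so the $x$-paths form a compact space, the inverse limit of these sets. Hence there are finitely many targets $(t^a,r^a,U^a,\gamma^a)$, possibly none, with $x\in U^a$ and $r^a\le\langle i\rangle$, such that every $x$-path extends one of the nodes $t^a|\gamma^a$. There is some $\gamma<\alpha$, at least as large as every $\gamma^a$, such that every member of $S_\gamma(x)$ extends one of these nodes. For otherwise the second observation would produce an $x$-path extending none of them. By property 3, the set
$$O_x=\bigcap_aU^a\ \setminus\ \bigcup\{\,F(u)\mid u\in T_\gamma\setminus S_\gamma(x)\,\}$$
is an open neighborhood of $x$, where an empty intersection is understood to be $X$. If $x'\in O_x$, then every $x'$-path $z$ passes through $S_\gamma(x)$, and so $(x',z,i)$ is served by one of our finitely many targets. Countably many of the sets $O_x$ cover $X$. Collecting their targets, for all $i$, proves the claim. List these targets in a finite or infinite sequence $(t_j,r_j,U_j,\gamma_j)$.

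We now construct the nodes $v_0,v_1,\dots$ of $T_\alpha$ one at a time. Each $v_n$ answers a request whose patches mention only earlier nodes of this level. A request with no patches is always available. Since a request mentions only finitely many nodes, and the lower levels are countable, routine bookkeeping ensures that every request is eventually answered. This gives property 2. We shall also arrange the following.

- **(A)** If $n'<n$ and $k<\max(\lambda(v_n),\lambda(v_{n'}))$, then $v_n$ catches $v_{n'}$ at $e_k$.
- **(B)** If $j<\lambda(v_n)$, then $v_n$ catches $t_j$ at $r_j$.
- **(C)** There is $i\le\lambda(v_n)$ such that $v_n$ catches $t_j$ at $r_j$ whenever $j\le n$ and $r_j\le\langle i\rangle$.

Clause (A) gives property 1.

Suppose that $v_n$ is to answer the request given by $s\in T_\beta$, $\eta$ and $(\rho_l,y_l)$ for $l<m$. Put
$$w=\operatorname{wt}(s)+\sum_l\operatorname{wt}(y_l,(\beta,\alpha)),$$
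and choose $\varepsilon>0$ with $w+\sum_l2^{-\lambda(y_l)}+3\varepsilon<\eta$. Choose $N\ge m$ with $2^{-N}<\varepsilon$, and let $\lambda$ be the least of $N$ and the numbers $\lambda(y_l)$. This will be the last label of $v_n$. Note that
$$m\le\lambda\le\lambda(y_l)\ \text{ for every } l,\qquad 2^{-\lambda}\le\sum_l2^{-\lambda(y_l)}+\varepsilon.$$
As there are only $m$ conditions $\rho_l$, all nonempty, there is $i\le m\le\lambda$ such that $\langle i\rangle$ is incompatible with each of them. We use this $i$ for (C).

Clauses (A), (B) and (C) now amount to finitely many *tasks* $(t,r)$, each asking that $v_n$ catch $t$ at $r$. Those tasks with $r\le\rho_l$ for some $l$ need no attention. They cannot come from (C), by the choice of $i$. If such a task comes from (A) or (B), then the earlier node $y_l$ already catches $t$ at $r$, because $\lambda\le\lambda(y_l)$; and $v_n$ will do the same, because we shall have $v_n=_{\rho_l}y_l$. Call the remaining tasks *live*.

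Choose ordinals $\beta\le\beta_0\le\beta_1\le\cdots<\alpha$, cofinal in $\alpha$ if $\alpha$ is a limit and all equal to $\alpha-1$ otherwise, with the following property. Whenever $t$ is one of the $y_l$ or the string of a live task, all labels of $t$ with index in $(\beta_h,\alpha)$ are at least $m+h+1$, and
$$\operatorname{wt}(t,(\beta_h,\alpha))<2^{-h-1}\varepsilon.$$
This is possible because only finitely many paths are involved.

By recursion on $h<\omega$ we build an increasing sequence of nodes $s_h\in T_{\beta_h}$ extending $s$, and an increasing sequence of lists $\Pi_h$. The list $\Pi_h$ has at most $m+h$ pairs $(\rho,t)$, whose conditions $\rho$ are nonempty and pairwise incompatible. We maintain that

- $s_h=_\rho t|\beta_h$ for every $(\rho,t)\in\Pi_h$;
- no live task has its condition $r\le\rho$ for any $(\rho,t)\in\Pi_h$;
- $\operatorname{wt}(s_h)+\sum_{(\rho,t)\in\Pi_h}\operatorname{wt}(t,(\beta_h,\alpha))<w+(2-2^{-h})\varepsilon$.

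Let $\Pi_0$ consist of the patches of the request, and obtain $s_0$ from $s$ by $(**)$.

At step $h$ we consider a live task $(t,r)$, if there are any, in such a way that each is considered infinitely often. If $s_h\not\sim_r t|\beta_h$, or there are no live tasks, let $\Pi_{h+1}=\Pi_h$. Otherwise, observe that each condition occurring in $\Pi_h$ is either incompatible with $r$ or a proper extension of $r$. It is therefore compatible with at most one of the conditions $r^\frown k$. So we can find $k\ge h$ and $\rho\le r^\frown k$ such that $\rho$ is incompatible with all the conditions in $\Pi_h$ and $s_h=_\rho t|\beta_h$. Extend $\rho$ so that it is longer than the condition of every live task, and add $(\rho,t)$ to $\Pi_h$ to form $\Pi_{h+1}$. This raises the sum in the third requirement by less than $2^{-h-1}\varepsilon$. In either case $\Pi_{h+1}$ has at most $m+h+1$ pairs. By the choice of $\beta_h$ we may apply $(**)$, with $\theta=w+(2-2^{-h-1})\varepsilon<1$, to obtain $s_{h+1}$.

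The union $z$ of the $s_h$ is a path of length $\alpha$. For each $(\rho,t)\in\bigcup_h\Pi_h$, the condition $\rho$ forces that the terms of $z$ equal the corresponding terms of $t$. These conditions $\rho$ form an antichain. By gluing, let $b$ be a term which equals the last term of $t$ below $\rho$, for each such pair, and which elsewhere equals some fixed lower bound for the terms of $z$. Then $b$ is itself a lower bound for these terms. Let $v_n$ be $z$ followed by $(b,\lambda)$.

We have $v_n=_\rho t$ for every pair in $\bigcup_h\Pi_h$, and
$$\operatorname{wt}(v_n)\le w+2\varepsilon+2^{-\lambda}<\eta.$$
So $v_n$ answers the request. It also performs every live task $(t,r)$. For if $v_n|\xi\sim_r t|\xi$ for all $\xi<\alpha$, then a pair was added each time the task was considered. These pairs lie below $r^\frown k$ for arbitrarily large $k$, and so $v_n\sim_r t$. This completes the construction of $T_\alpha$.

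It remains to verify property 3. Suppose that every neighborhood of some point $x$ meets $F(v_n)$ for infinitely many $n$. Let $D$ be a nonprincipal ultrafilter on $\omega$ which contains $\{n\mid F(v_n)\cap O\neq\emptyset\}$ for every neighborhood $O$ of $x$. For each $\beta<\alpha$, property 3 of $T_\beta$ shows that $v_n|\beta$ takes a single value $u_\beta$ for $D$-almost all $n$. Every neighborhood of $x$ meets the closed set $F(u_\beta)$, so $x\in F(u_\beta)$. Thus the union $z$ of the $u_\beta$ is an $x$-path.

For each $i<\omega$, choose $j(i)$ such that the $j(i)$-th target serves $(x,z,i)$. For $D$-almost all $n$, the set $F(v_n)$ meets $U_{j(i)}$, and $v_n|\gamma_{j(i)}=t_{j(i)}|\gamma_{j(i)}$. By $(\dagger)$, therefore, the following holds for each $i$:
$$\text{for $D$-almost all $n$, the node $v_n$ does not catch $t_{j(i)}$ at $r_{j(i)}$.}$$
Taking $i=0$, we see from (B) that $\lambda(v_n)\le j(0)$ for $D$-almost all $n$. The number $i\le\lambda(v_n)$ given by (C) then has only finitely many possible values, so a single $i$ works for $D$-almost all $n$. But $D$-almost all $n$ are at least $j(i)$, and $r_{j(i)}\le\langle i\rangle$. So by (C), $D$-almost every $v_n$ does catch $t_{j(i)}$ at $r_{j(i)}$. This contradiction establishes property 3, and completes the construction of the tree. $\blacksquare$

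The difficulty in this proof is that a countable family of Cohen conditions may be dense, and then it cannot be shrunk to an antichain along which to glue. For the other forcing notions of size $\aleph_1$ this obstacle is absent, and a single chain of terms does the work of the tree.

**Small-forcing Version.** *Suppose that $g\subseteq\mathbb P$ is $V$-generic, that $|\mathbb P|\le\aleph_1$, and that $V[g]\ne V$. If a space $X$ of $V$ is Lindelöf in both $V$ and $V[g]$, then it is indestructibly Lindelöf in $V[g]$.*

**Proof.** We work in the Boolean completion of $\mathbb P$, which we may assume is atomless. Below any condition with a countable dense set of extensions, this algebra is the Cohen algebra, and the Main Theorem applies. So we may assume that there is no such condition.

Then every countable family of conditions $r_n$ can be shrunk to an antichain $r'_n\le r_n$. Indeed, the $r_n$ are not dense below $r_0$, so there is a nonzero $r'_0\le r_0$ with no $r_n\le r'_0$. Replace each later $r_n$ by $r_n-r'_0$, which is nonzero, and continue.

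Suppose that $p^*$ forces $X$ to be Lindelöf, and that $(p^*,b_0)\in\mathbb P*\dot{\mathbb Q}$ forces that $\dot{\mathcal U}$ is a cover by old open sets with no countable subcover, where $\dot{\mathbb Q}$ is forced to be countably closed. Let $\{p_\alpha\mid\alpha<\omega_1\}$ be dense below $p^*$. We build a descending sequence of terms $b_\alpha$, taking lower bounds at limits. Given $b_\alpha$, the Lindelöf property in $V$ provides conditions $r_n\le p_\alpha$, terms $b^n\le b_\alpha$, and open sets $U_n$ covering $X$, such that $(r_n,b^n)\Vdash\check U_n\in\dot{\mathcal U}$. Shrink the $r_n$ to an antichain, and let $b_{\alpha+1}$ be the result of gluing the $b^n$ along it, with $b_\alpha$ elsewhere.

Now pass to a generic extension by a filter containing $p^*$. By density, the old open sets which are forced into $\dot{\mathcal U}$ by the value of some $b_\alpha$ cover $X$. Since $X$ is Lindelöf there, countably many of them cover $X$. The values of the corresponding countably many $b_\alpha$ have a common lower bound. It forces that $\dot{\mathcal U}$ has a countable subcover, a contradiction. $\blacksquare$

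Some bound on the size of the forcing is needed. Adding a Cohen subset of $\omega_2$, which is forcing of size $\aleph_2$ when $2^{\aleph_1}=\aleph_2$, leaves the space $2^{\omega_1}$ compact and destructible. Under the continuum hypothesis the result applies to every nontrivial forcing of size continuum, and in particular to random forcing. We do not know whether that hypothesis can be removed.

**Question.** *Is it provable in ZFC that a single random real makes every Lindelöf space of the ground model indestructible?*

Finally, the Main Theorem can be stated without reference to any further forcing. In the *Rothberger game of length $\omega_1$* on $X$, the first player presents an open cover in each round and the second selects one member of it. The second player wins if the selected sets cover $X$. The connection between this game and indestructibility is due to Scheepers and Tall [SchTal10]; we include the direction that we need.

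**Corollary.** *If $X$ is Lindelöf in $V$ and $c$ is a Cohen real over $V$, then in $V[c]$ the first player has no winning strategy in the Rothberger game of length $\omega_1$ on $X$.*

**Proof.** Given a strategy for the first player in $V[c]$, force with the countable partial plays that follow it. This forcing is countably closed, and by density the sets selected along the generic play cover $X$. By the Main Theorem, countably many of them cover $X$. These all occur in a countable initial segment of the play, which lies in $V[c]$. The second player wins every continuation of that position, so the strategy is not winning. $\blacksquare$
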